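# Activation Energies of the ±J Multileg Ising Ladders and Tubes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The low-temperature specific heat of ±J Ising ladders and tubes with $q$ legs is studied rigorously for an arbitrary concentration $p$ of antiferromagnetic bonds. The excitation gap is $4J$ in even-leg tubes and $2J$ otherwise, and numerical work at $p=1/2$ has identified it with the activation energy $\Delta$. We prove that $\Delta>0$ for all $q$ and $p$, and bound it on both sides by a zero-temperature tail exponent. The identification with the gap is proved for the symmetric tubes with $q\le4$, and for all $q$ when $p$ is small. In general, however, it is false. For $p$ close to 1, $\Delta=4J$ for every even-leg tube, whereas $\Delta$ is of order $J/\ln[1/(1-p)]$ for every odd-leg tube, although the gap remains $2J$.

**Keywords:** ±J model, multileg tube, multileg ladder, transfer matrix, activation energy, even-odd effect, rare region

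## 1. Introduction

The behavior of a spin ladder or tube often depends on the parity of its number of legs. The ±J Ising model is one of the simplest systems in which such a parity effect coexists with randomness and frustration.

Ground-state energies of narrow ±J strips were obtained exactly by Derrida, Vannimenus and Pomeau [1] and by Kadowaki, Nonomura and Nishimori [2]. Mattis and Paul [3] treated the two-leg ladder at finite temperature. Hida [4] extended their method numerically to ladders and tubes with symmetric disorder. He found $CT^2\sim e^{-4J/T}$ for even-leg tubes and $CT^2\sim e^{-2J/T}$ otherwise, and explained these laws by a parity count of the lowest excitation energy. That count does not depend on the bond concentration, whose effect he left for future work.

A gap alone does not determine the specific heat, because the excited states may outnumber the ground states by an unbounded factor. In two dimensions, the laws $e^{-2J/T}$ [5] and $e^{-4J/T}$ [6] have both been proposed, and later numerical work supports a power law [7] caused by droplet entropy [8]. In one dimension, Derrida and Hilhorst [9] showed how rare regions produce anomalous powers in products of random $2\times2$ matrices; see refs. 10 and 11 for rigorous results. We know of no earlier proof or disproof of the Arrhenius law for multileg ±J tubes.

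In this paper we do both, in different regimes. We prove Hida's law for the symmetric tubes with up to four legs, and for any number of legs at small $p$. We then show that it fails for all odd-leg tubes when $p$ is near 1. At one fixed $p$, the activation energy can thus alternate between $4J$ and an arbitrarily small fraction of $J$ as legs are added. The mechanism combines the rare regions of ref. 9 with the competition between energy and entropy of ref. 8.

The models are defined in §2. General estimates for the transfer matrix are derived in §3, and the main results are proved in §4. Section 5 summarizes them and states what remains open. The three-leg and four-leg tubes are analyzed in the Appendix.

## 2. Models

Rung $n=0,\dots,L$ carries $q\ge2$ Ising spins $\sigma_n=(\sigma_{n,1},\dots,\sigma_{n,q})$. They form an open chain in a ladder and a ring in a tube. Each rung bond and each leg bond is independently antiferromagnetic with probability $p\in(0,1)$ and ferromagnetic otherwise, with strength $J$. Reference 4 treats $p=1/2$.

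In units of $2J$, the energy is the number of unsatisfied bonds,
$$H=\sum_nR_n(\sigma_n)+\sum_nD_n(\sigma_n,\sigma_{n+1}),$$
where $R_n$ counts rung bonds and $D_n$ counts leg bonds. On each end rung we take all spins parallel, with either sign. This choice does not affect the thermodynamic limit. We put $\beta=2J/T$, $x=e^{-\beta}$, and
$$m=\begin{cases}2&\text{for even-leg tubes},\\1&\text{otherwise.}\end{cases}$$
In an even-leg tube, flipping an interior spin affects four bonds and flipping an end rung affects $q$ bonds. All energy differences are therefore multiples of $m$.

Let $Z=\sum x^H$, and let $H_0$ and $\Omega$ be the ground-state energy and degeneracy. Thermal and disorder averages are written $\langle\cdot\rangle$ and $\mathbb E$. Define
$$g(\beta)=\lim_{L\to\infty}\frac1L\,\mathbb E\ln\frac{Z}{\Omega\,x^{H_0}},\qquad u=-g',\qquad C=\frac{\beta^2g''}{q}.$$
Here $u$ is the excess energy per rung and $C$ is the specific heat per spin. The function $g$ is convex and decreasing. It is also analytic, since the top Lyapunov exponent of independent strictly positive matrices drawn from a finite set is analytic in their entries [12]. Finite-volume bounds on the first two derivatives therefore pass to the limit.

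The activation energy is
$$\Delta=\liminf_{T\to0}\,(-T\ln C).$$
We write $\lesssim$ for an inequality up to a constant that depends only on $q$ and $p$, valid for large $\beta$. The law proposed in ref. 4 is
$$\beta^2x^m\lesssim C\lesssim\beta^2x^m. \tag{1}$$
It implies $\Delta=2mJ$.

## 3. Transfer Matrix Formulation

### 3.1 Zero-temperature recursion

Consider rungs $0,\dots,n$ with $\sigma_n=\sigma$, omitting the term $R_n$. Let $E_n(\sigma)$ be the minimum energy and $N_n(\sigma)$ the number of minimizers. Both are even in $\sigma$. Let $d$ denote the Hamming distance. Replacing the last rung of a minimizer shows that
$$E_n(\sigma')\le E_n(\sigma)+d(\sigma,\sigma'),\quad\text{and equality implies }N_n(\sigma')\ge N_n(\sigma). \tag{2}$$
The variable
$$\xi_n=E_n(\sigma_n)+R_n(\sigma_n)+D_n(\sigma_n,\sigma_{n+1})-E_{n+1}(\sigma_{n+1})$$
is a multiple of $m$ in $[0,3q]$, and $H-H_0=\sum_n\xi_n$. Our central quantity is the degeneracy ratio
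$$\rho_n=\frac{\max_\sigma N_n(\sigma)}{\min_\sigma N_n(\sigma)}.$$

### 3.2 Locks

Put $b=4q+3$. A run of consecutive rungs is a *lock* if it has a configuration $\tau$ with three properties:

- $\tau$ satisfies all leg bonds within the run;
- $\tau$ minimizes every $R_n$;
- on $b$ marked rungs, $\pm\tau_n$ are the only minimizers of $R_n$.

The middle marked rung is called *locked*. A lock with exactly $b$ rungs is *short*. Any $b$ consecutive rungs whose bonds can all be satisfied form a short lock.

**Lemma 1.** *Fix the spins outside a lock. Every configuration of minimum energy equals $\pm\tau$ on the locked rung. In a short lock, the thermal probability that $\sigma_n=\pm\tau_n$ on every rung is at least $2^{-qb}$.*

*Proof.* The configuration $\tau$ costs at most $2q$ more than $\sum\min R_n$. A minimizer thus differs from $\pm\tau$ on at most $2q$ marked rungs. It agrees with $\pm\tau$ on one of the first $2q+1$ marked rungs and on one of the last $2q+1$.

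Between these two rungs, the legs cost at least $0$ if the signs are equal and at least $q$ if they are opposite. The bound is attained by $\pm\tau$ with at most one sign change. Hence the minimizer minimizes every intermediate $R_n$, which proves the first claim.

In a short lock, continue $\pm\tau$ from these two rungs to the ends. This does not raise the energy: if the continuation conflicts with an outside spin, that leg already contained an unsatisfied bond. The result is a minimizer among $2^{qb}$ configurations, so its probability is at least $2^{-qb}$. ∎

Ground states therefore factorize at locked rungs, which also shows that the limit defining $g$ exists. The ratio $\rho_n$ depends only on the bonds back to the preceding lock, so it has a stationary version $\rho$. Define
$$\kappa=\sup\{s\ge0:\ \mathbb E\rho^s<\infty\}.$$
The distance to the preceding lock has an exponential tail, and $\ln\rho$ is at most linear in this distance. Thus $\kappa>0$.

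For two locked rungs, let $Q\ge1$ be the partition function of the segment between them, with the ends restricted to $\pm\tau$, divided by its leading term as $x\to0$. Restricting $Z$ to $\pm\tau$ on any set of locked rungs keeps all ground states. Hence $Z/(\Omega x^{H_0})\ge\prod Q$, the product being over segments. Suppose that a window of $\lambda$ rungs contains, with probability $P$, two locks whose segment has $Q\ge2$. Tiling the system with such windows gives
$$g\ge P\ln2/\lambda. \tag{3}$$

### 3.3 Positive temperature

**Lemma 2.** *We have*
$$g\le\mathbb E\ln(1+2^qx^m\rho),\qquad x^m\lesssim g''\lesssim u. \tag{4}$$

*Proof.* Let $f_n=N_nx^{E_n}$. One transfer step gives
$$\sum_\sigma f_n(\sigma)\,x^{R_n(\sigma)+D_n(\sigma,\sigma')}=x^{E_{n+1}(\sigma')}\sum_\sigma N_n(\sigma)x^{\xi_n}\le(1+2^qx^m\rho_n)f_{n+1}(\sigma').$$
Indeed, the terms with $\xi_n=0$ sum to $N_{n+1}(\sigma')\ge\min N_n$, and all others have $\xi_n\ge m$. Iteration proves the first inequality.

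For the upper bound on $g''$, let $\pi_n=\max_\sigma\langle\xi_n\,|\,\sigma_{n+1}=\sigma\rangle$. It depends only on the bonds to the left of rung $n+1$. Given these bonds, there is a probability bounded below that the next $b$ rungs form a short lock whose $\tau$ begins with the maximizing $\sigma$. Lemma 1 gives $\mathbb E\pi_n\lesssim\mathbb E\langle\xi_n\rangle$.

Under the Gibbs measure, the classes $\{\pm\sigma_k\}$ form a Markov chain. By Lemma 1, two copies of it can be coupled so that they meet with probability at least $2^{-qb}$ in each short lock. Divide the rungs strictly between $n+1$ and $k$ into blocks of length $b$, and let $B$ count the blocks that are short locks. Since $0\le\xi\le3q$,
$$|\mathrm{Cov}(\xi_n,\xi_k)|\le3q\,\pi_n\,(1-2^{-qb})^B\qquad(k>n).$$
The binomial variable $B$ is independent of $\pi_n$. Averaging and summing over $k$ and $n$ gives $\mathbb E\,\mathrm{Var}H\lesssim\mathbb E\langle H-H_0\rangle+1$. Thus $g''\lesssim u$.

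For the lower bound, take a window of fixed length with a short lock at each end. Let all its bonds be ferromagnetic, except for the following ones in the middle.

- In a tube, $h=\lfloor(q-1)/2\rfloor$ leg bonds between two neighboring rungs are antiferromagnetic. The segment has ground-state energy $h$ and a state of energy $q-h=h+m$.
- In a ladder, one rung bond at the edge is antiferromagnetic. The segment has ground-state energy 1, and flipping the edge spin gives energy 2.

Disjoint windows of this kind have positive density. Conditioning on the classes of their locked rungs makes the segments independent. In each window, both locked rungs equal $\pm\tau$ with probability at least $2^{-2qb}$, and the energy of the segment then has variance $\gtrsim x^m$. Hence $g''\gtrsim x^m$. ∎

The last construction also shows that the gap is exactly $2mJ$. By (4), $g\to0$ as $\beta\to\infty$. By convexity, $u(\beta)\le g(\beta-1)$. Consequently $g''(\beta)\lesssim g(\beta-1)$, while $g$ is recovered from $g''$ by integrating twice. It follows that
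$$\frac{\Delta}{2J}=\liminf_{\beta\to\infty}\frac{-\ln g}{\beta}. \tag{5}$$

## 4. Analytical Results

### 4.1 Bounds for every ladder and tube

**Theorem 1.** *For all $q\ge2$ and $0<p<1$,*
$$0<2mJ\min(1,\kappa)\le\Delta\le\min(2mJ,\ 6qJ\kappa).$$
*If $\mathbb E\rho<\infty$, the law (1) holds.*

*Proof.* Use (4), (5) and $\ln(1+y)\le y^s/s$ for $0<s\le1$. These give everything except $\Delta\le6qJ\kappa$.

Let $\sigma^+$ and $\sigma^-$ maximize and minimize $N_n$. Suppose that there is a short lock among the $\lambda$ rungs before $n$. Suppose also that rungs $n,\dots,n+b-1$ form a fully satisfied short lock with $\tau_n=\sigma^-$. Given the bonds to the left, the second event has probability bounded below.

Consider the segment between the two locked rungs, with its right end fixed to $\tau$. We may count energies and degeneracies from its left end. A configuration with $\sigma_n=\sigma$ costs at least $E_n(\sigma)+d(\sigma,\sigma^-)$. By (2), the ground-state energy is $E_n(\sigma^-)$ and the degeneracy is at most $2^{qb}N_n(\sigma^-)$.

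On the other hand, the $N_n(\sigma^+)$ minimizers ending in $\sigma^+$ can be continued by $\tau$. Their total energy is at most $E_n(\sigma^-)+3q$. Thus $Q\ge2^{-qb}x^{3q}\rho_n$.

Choose $\lambda$ to be a large multiple of $\beta$, so that the first lock is absent with probability at most $x^3$. Then (3) yields
$$\mathbb P\left(\rho>2^{qb+1}x^{-3q}\right)\lesssim\beta g+x^3 .$$
Since $\Delta/2J\le2$, (5) gives $\kappa\ge\Delta/(6qJ)$. ∎

### 4.2 Cases in which the activation energy equals the gap

**Theorem 2.** *There is an absolute constant $p_0>0$ such that the law (1) holds for*

*(a) the ladder and the tube with $q=2$, for every $p$;*

*(b) the tubes with $q=3$ and $q=4$ at $p=1/2$;*

*(c) all ladders and tubes when $p\le p_0$, and all ladders and even-leg tubes when $p\ge1-p_0$.*

*Proof.* (a) There are two classes $\{\pm\sigma\}$. With suitable labels, one step maps their counts $(N,N')$ to $(N,N')$, $(N,2N)$ or $(N,N'+2N)$. Hence $\rho_{n+1}\le\rho_n+2$. The ratio $\rho$ is then at most linear in the distance to the preceding lock, and $\mathbb E\rho<\infty$.

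(b) It is shown in the Appendix that $\mathbb E\rho<\infty$.

(c) We use a Peierls argument. Let $\partial\sigma$ be the set of bonds with antiparallel spins. These sets are exactly those that avoid the end rungs and meet every plaquette in an even number of bonds. Up to a constant, $H=w(\partial\sigma)$, where $w$ is the sum of the signs of the couplings.

Fix a ground state $\sigma^0$, and call two bonds adjacent if they share a plaquette. For a component $\Gamma$ of $\partial\sigma\cup\partial\sigma^0$, put $\gamma=\partial\sigma\cap\Gamma$ and $\gamma^0=\partial\sigma^0\cap\Gamma$. Deleting either part, or exchanging it for the other, gives an admissible set. Therefore $w(\gamma^0)\le0$, and $h=w(\gamma)-w(\gamma^0)$ is a nonnegative multiple of $m$. The values of $h$ sum to $H-H_0$. Replacing $\gamma$ by $\gamma^0$ is injective, so a given pair $(\Gamma,\gamma)$ has thermal probability at most $x^h$.

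Suppose that $\Gamma$ has $n$ bonds, $k$ of them antiferromagnetic. Then $|\gamma^0|\le2k$ and $|\gamma|\ge n-2k$, so $n-4k\le h\le n$. Thus $h\ge n/2$ unless $k\ge n/8$, an event of probability at most $2^np^{n/8}$. At most $(6e)^n$ connected sets of size $n$ contain a given bond, and each has $2^n$ subsets. We obtain
$$u\lesssim\sum_n n\,(12e)^n\left(2^np^{n/8}x^m+x^{\max(m,n/2)}\right)\lesssim x^m$$
for $p\le p_0=(48e)^{-8}$. Lemma 2 gives (1).

Ladders and even-leg tubes are bipartite. Flipping one sublattice exchanges $p$ and $1-p$, which proves the rest of (c). ∎

### 4.3 Breakdown in odd-leg tubes

**Theorem 3.** *There are absolute constants $K$ and $\varepsilon_0>0$, and constants $c_q>0$, with the following property. For every tube with odd $q\ge3$ and $\varepsilon=1-p\le\varepsilon_0$,*
$$\frac{c_q\,J}{\ln(1/\varepsilon)}\le\Delta\le\frac{K\,J}{\ln(1/\varepsilon)}.$$

Call a ferromagnetic bond an *impurity*; its probability is $\varepsilon$. Label the bonds of a rung by a *row* $y\in\mathbb Z_q$.

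A run of rungs whose only impurities are $b$ rung bonds in row 0 is a lock. Its configuration $\tau$ alternates along the legs and has parallel spins only across the rung bonds of row 0. Indeed, a rung without impurities has $R_n\ge1$ because $q$ is odd, and a marked rung has $R_n=0$ only at $\pm\tau_n$.

#### Proof of the lower bound

Let layer $n$ consist of the bonds in $R_n$ and $D_n$. Going left from a given rung, let $G_1,G_2,\dots$ be the numbers of impurity-free layers before the successive impure layers. They are independent and geometric, with mean at most $1/\varepsilon$.

The contents of the impure layers are independent of each other and of the $G_i$. For $\varepsilon\le1/2$, an impure layer has its only impurity on the rung bond in row 0 with probability at least $2^{-2q}/(2q)$. Any $b$ successive impure layers of this type give a lock. Let $\nu$ be the number of impure layers needed to complete the first such lock. Then $\mathbb Ee^{a\nu}<\infty$ for some $a>0$ depending only on $q$.

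To the right of the locked rung, a minimizer is determined by its sign there and by its unsatisfied leg bonds. Across the $i$-th gap, the filling $\tau$ costs at most $2q$ above the minimal rung energies. At most $2q$ of the $q(G_i+1)$ leg bonds in that gap are therefore unsatisfied, and
$$\rho\le2\prod_{i\le\nu}[q(G_i+2)]^{2q}.$$
For $2qs\le1$, Jensen's inequality bounds the $s$-th moment of each factor by $(2q/\varepsilon)^{2qs}$. This is at most $e^a$ if $s=c_q/\ln(1/\varepsilon)$ with $c_q$ small. Hence $\kappa\ge s$, and Theorem 1 applies.

#### Proof of the upper bound for $q\ge5$

Let $Y$ be the set of bonds with parallel spins, drawn on the dual cylinder. The rung bond in row $y$ of rung $t$ has midpoint $(t,y)$. Up to a constant, $H$ is the weight of $Y$, where an impurity weighs $-1$ and every other bond weighs $+1$.

Between two rungs locked as above, the admissible sets $Y$ are those that have even degree at every dual vertex and contain only the row-0 bond of each end rung. Such a set is an edge-disjoint union of simple cycles and one simple path joining the two ends. We call this path the *wall*.

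**Step 1: the rare region.** Put $\eta=(288e^{14})^{-1}$ and $\ell=\lfloor\eta/\varepsilon\rfloor$, and assume $\ell\ge3$. Take a window of length $2\ell(3n+2b)$. Starting at its left end, require *planted* impurities on rung bonds in the successive rows
$$\underbrace{0,\dots,0}_{b},\ \underbrace{2,3,0,\ \dots,\ 2,3,0}_{n\text{ periods}},\ \underbrace{0,\dots,0}_{b},$$
with spacings in $\{\ell+1,\dots,2\ell\}$. Call all other impurities in the window *stray*.

Let $\Sigma$ be the strip $0\le y\le3$ in the window. Put $\|(t,y)\|=|t|/(3\ell)+|y|$, where $|y|$ is the cyclic distance. We impose two further conditions.

(i) The stretches spanned by the first $b$ and by the last $b$ planted impurities contain no stray impurity. They are then locks.

(ii) For every $z_0\in\Sigma$, every $k\ge1$ and all distinct stray impurities $z_1,\dots,z_k$, we have $\sum_{i=1}^k\|z_i-z_{i-1}\|\ge10k$.

We estimate the probability of (ii) by counting chains, as for greedy lattice animals [13]. Every point of $\Sigma$ is within distance 4 of one of at most $2n+2b$ anchors $(3\ell j,0)$. It suffices that all chains starting from each anchor have length at least $14k$. The sum of $e^{-\|z-z'\|}$ over all bonds $z$ is at most $96\ell$. A given anchor therefore fails with probability at most
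$$\sum_{k\ge1}e^{14k}(96\ell\varepsilon)^k\le\tfrac12 .$$

Condition (i) and the anchor conditions are decreasing events in the stray impurities. By Harris's inequality [14], they hold together with probability at least the product of their probabilities. Different choices of spacings give disjoint events, since (ii) excludes stray impurities from $\Sigma$. The total probability is thus
$$P\gtrsim(\ell\varepsilon)^{3n}4^{-n}\ge e^{-K_1n}, \tag{6}$$
where $K_1$ is absolute because $\ell\varepsilon\ge\eta/2$.

**Step 2: the ground states.** Consider an oriented dual path with longitudinal displacement $\delta t$. Its *excess* $\mathcal E$ is its length minus $\delta t$. Equivalently, $\mathcal E$ is its lateral length plus twice its backward length. Its length in the norm $\|\cdot\|$ is at most $\mathcal E+\delta t/(3\ell)$. If it starts in $\Sigma$ and passes $k\ge1$ stray impurities, (ii) gives
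$$\mathcal E\ge10k-\delta t/(3\ell). \tag{7}$$

Number the planted impurities from left to right. Let $\psi_i$ increase by 2 at each step within the two locks and on entering the second lock. Let it increase by $0,1,1$ at the impurities in rows $2,3,0$ of each period. We claim that a piece of path from planted impurity $i$ to planted impurity $j$, passing $k$ stray impurities and no other planted one, satisfies
$$\mathcal E-2k-2\ge\psi_i-\psi_j. \tag{8}$$
There are three cases.

- *$j>i$ and $k=0$.* Here $\mathcal E$ is at least the distance between the two rows. If the rows coincide, $\psi_j-\psi_i\ge2$. If they are 2 and 3, the distance is 1 and $\psi_j-\psi_i\ge1$. Otherwise the distance is at least 2, because $q\ge5$, and $\psi_j\ge\psi_i$. If $j$ lies in row 0, equality holds only for the straight piece from the preceding impurity in row 0.
- *$j>i$ and $k\ge1$.* By (7), the left side is at least $6-\frac23(j-i)$. The right side is at most $1-\frac23(j-i)$, so (8) is strict.
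- *$j\le i$.* Now $\delta t\le0$, so $\mathcal E-2k\ge4\mathcal E/5$. For $j<i$ we have $\mathcal E\ge2\ell(i-j)$ and $\psi_i-\psi_j\le2(i-j)$. For $j=i$ the piece is a cycle and $\mathcal E\ge4$. Again (8) is strict.

The weight of a path is its length minus twice the number of its impurities. Sum (8) along a wall, and read the equality cases backward from the right end. This shows that the straight path $X$ in row 0 is the unique wall of minimum weight.

Summing (8) around a simple cycle that contains a planted impurity shows that its weight is positive, because some piece has $j\le i$. Any other simple cycle meeting $\Sigma$ has weight $\mathcal E-2k\ge4\mathcal E/5>0$.

A ground state thus contains no cycle meeting $\Sigma$, since such a cycle could be deleted. Its wall must then be $X$, since any other wall could be replaced by $X$.

**Step 3: the excited states.** Replace $X$ by a forward-moving wall in $\Sigma$ that leaves row 0 after the first lock, visits all planted impurities in rows 2 and 3, and returns before the last impurity of the $n$-th period. It makes $2+(2n-1)+3$ lateral steps. It gains $2n$ impurities and misses $n-1$. Its excitation energy is
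$$(2n+4)-4n+2(n-1)=2 .$$
Each of its $2n-1$ steps between rows 2 and 3 has at least $\ell$ possible positions. Distinct ground states give distinct excited states, because their cycles avoid $\Sigma$. Therefore
$$Q\ge\ell^{\,2n-1}x^2 .$$

Choose $n=\lceil\beta/\ln\ell\rceil+1$, so that $Q\ge2$. Equations (3) and (6) give
$$g\gtrsim\beta^{-1}e^{-K_1\beta/\ln\ell}.$$
By (5), $\Delta\le2JK_1/\ln\ell$, which is the required bound.

#### Proof of the upper bound for $q=3$

The Appendix shows that $\kappa\le K_2/\ln(1/\varepsilon)$ with $K_2$ absolute. Theorem 1 completes the proof. ∎

## 5. Summary and Discussion

The specific heat of every ±J ladder and tube is activated. Its activation energy is bounded on both sides in terms of the tail of a ratio of ground-state degeneracies. The laws $CT^2\sim e^{-4J/T}$ and $CT^2\sim e^{-2J/T}$ of ref. 4 are now proved for the symmetric tubes with $q=2,3,4$, and for all widths at small $p$.

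The parity count alone cannot establish these laws. It is equally valid near $p=1$, where an odd-leg tube carries a longitudinal domain wall. In a rare region, a second route for this wall has bounded excitation energy and an entropy of order $\ln[1/(1-p)]$ per impurity. The probability cost is only a constant factor per impurity, so such regions dominate at low temperature. For fixed $p$ near 1, the ratio of the activation energies of odd-leg and even-leg tubes is then at most of order $1/\ln[1/(1-p)]$, uniformly in the width, rather than $1/2$.

Several questions remain open.

- At $p=1/2$, for tubes with $q\ge5$ and ladders with $q\ge3$, we have proved only Theorem 1. We have not decided whether $\Delta$ equals the gap there. The growth of droplet entropy found in ref. 8 suggests that $\kappa$ becomes small for wide systems, but this is a conjecture.
- The oscillation of the ground-state entropy is not addressed, and that of the ground-state energy is confirmed only for $q\le4$.
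- The constants $p_0$ and $\varepsilon_0$ are very small and have not been optimized.

## Appendix: Three-leg and Four-leg Tubes

We make all leg bonds ferromagnetic by a gauge transformation, which leaves $\rho$ unchanged. At $p=1/2$, the rung bonds remain independent and symmetric. We work with classes $\{\pm\sigma\}$, and primes denote the next step. The *level* of a class is its energy above the current minimum. We write $A$ for the set of classes at level 0, $U$ for the sum of their counts, and $\mu$ for the smallest of these counts.

### A.1 Three legs

There are four classes, at mutual distance 1. Every class outside $A$ has level 1 and count $N\ge U$. Hence $\rho=\max N/\mu$.

An unfrustrated rung costs 0 at one class $z$ and 2 elsewhere. It gives $A'=\{z\}$. If $z\in A$, all new counts equal $N(z)$. Otherwise they lie between $N(z)$ and $2N(z)$. Thus $\rho'\le2$.

A frustrated rung, denoted $F(v)$, costs 3 at one class $v$ and 1 elsewhere. Counts on $A'$ are unchanged, and the others evolve as follows.

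- If $A\ne\{v\}$, then $A'=A\setminus\{v\}$ and $N'(v)=U'$. The classes outside $A\cup\{v\}$ have $N'=N+U'$.
- If $A=\{v\}$, then $A'$ is the complement of $v$, and $N'(v)=N(v)+U'$.

**Symmetric disorder.** In the first case $\rho'\le2\rho$. This improves to $\rho+1$ if $|A'|=1$, and to $\rho$ if $|A'|=3$. In the second case $\rho'\le3\rho+1$. Averaged over $v$, the coefficient of $\rho$ is $3/2$, $3/2$ and $7/4$ for $|A|=1,2,3$.

A rung is frustrated with probability $1/2$, so the conditional mean of $\rho'$ is at most $\frac78\rho+2$. Hence $\sup_n\mathbb E\rho_n<\infty$, and Fatou's lemma gives $\mathbb E\rho<\infty$.

**Dilute impurities.** An impurity-free stretch repeats the same $F(v)$. A single leg impurity changes $v$ by one spin flip, and can be chosen to produce any other class. Put $\ell=\lceil1/\varepsilon\rceil$.

Suppose that $A=\{1,2,3\}$ after a rung $F(4)$. Apply runs of $F(1)$, $F(2)$ and $F(3)$, each of length at least $\ell$.

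1. The first run raises $N(4)$ to at least $\ell$ times the initial $N(2)$.
2. The second leaves $A=\{3\}$ and sets $N(2)$ equal to the initial $N(3)$.
3. The third gives $A=\{1,2,4\}$ and keeps the counts of these classes.

Rename the classes $4,2,3$ as $2,3,4$. The initial situation is restored, with $N(2)/N(3)$ multiplied by at least $\ell$. An initial state with $N(2)=N(3)$ is produced by a ferromagnetic short lock followed by an antiferromagnetic rung.

Let each run be generated by a layer containing just the prescribed leg impurity, followed by $r$ impurity-free layers, with $\ell\le r<2\ell$. Summed over $r$, this has probability at least $\ell\varepsilon(1-\varepsilon)^{12\ell}\ge4^{-24}$ for $\varepsilon\le1/2$. Read backward from a given rung, different choices of the lengths are disjoint events. Thus
$$\mathbb P(\rho\ge\ell^n)\gtrsim4^{-72n},\qquad\kappa\le\frac{72\ln4}{\ln(1/\varepsilon)}.$$

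### A.2 Four legs

The eight classes split into two sets of four according to $\prod_\alpha\sigma_\alpha$. Classes in different sets are at distance 1. Distinct classes in the same set are at distance 2, which is attained in two ways. View each set as a square in which the corner $\bar z$ opposite to $z$ is obtained by flipping spins 1 and 3.

The sixteen equally likely rungs are of two types.

- Eight are unfrustrated. They cost 0 at a uniformly chosen class $z$, 4 at $\bar z$, and 2 elsewhere.
- Eight are frustrated. They cost 1 on a set $B$ and 3 elsewhere, where $B$ consists of one side of each square. Its side in either square is uniform. Given that side, each corner of the other square lies in $B$ with probability $1/2$.

Let $S$ be the square containing $A$, and $O$ the other square. Just after a rung energy has been added, let $M_j(\sigma)$ be the count of $\sigma$ if its level is $j$, and zero otherwise. Put $V=\sum M_1$ and $W=\sum M_2$. Passing through the leg bonds puts $A$, $O$ and $S\setminus A$ at levels 0, 1 and 2, with counts
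$$N=M_0\ \text{on }A,\qquad N=M_1+U\ \text{on }O,\qquad N=M_2+V+2U\ \text{on }S\setminus A. \tag{A1}$$
Adding the next rung energy gives the following levels, each class keeping its count $N$.

| Rung | $A'$ | Level 1 | Level 2 | Energy increase |
|---|---|---|---|---|
| $z\in A$ | $\{z\}$ | none | $A\setminus\{z\}$ | 0 |
| $z\in S\setminus A$ | $\{z\}\cup(A\setminus\{\bar z\})$ | $O$ | $(A\cap\{\bar z\})\cup(S\setminus(A\cup\{z,\bar z\}))$ | 2 |
| $z\in O$ | $\{z\}$ | $A$ | neighbors of $z$ in $O$ | 1 |
| $A\cap B\ne\emptyset$ | $A\cap B$ | $B\cap O$ | $(A\setminus B)\cup((B\cap S)\setminus A)$ | 1 |
| $A\cap B=\emptyset$ | $B\cap O$ | $A\cup(B\cap S)$ | $O\setminus B$ | 2 |

By induction from rung 0, $A$ is always a corner or a side. Moreover, if $A=\{s\}$, then $M_2(\bar s)\le\mu$.

Put $(a_0,a_1,a_2)=(U,V,W)/\mu$. We bound their new values using (A1) and three observations.

- Always $\mu'\ge\mu$, and $\mu'\ge U$ if $A'\subset O$.
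- If $A=\{s\}$ and $z=\bar s$, then $\mu'\ge V+2U$.
- If $|A|=2$ and exactly one of its elements is kept, each is kept with probability $1/2$. The mean of $U/\mu'$ is then at most $a_0/2+1$.

The next table lists upper bounds on the conditional means in each case, omitting additive absolute constants. A dash means that $A'$ is a single class.

| Size of $A$ | Case | Probability $\times16$ | $a_0'$ | $a_1'$ | $a_2'$ |
|---|---|---|---|---|---|
| 1 | $z=s$ | 1 | – | 0 | 0 |
| 1 | $z=\bar s$ | 1 | – | 0 | $a_2$ |
| 1 | $z\in S\setminus\{s,\bar s\}$ | 2 | $a_1+a_2/2$ | $a_1$ | $a_1$ |
| 1 | $z\in O$ | 4 | – | 0 | $a_1/2$ |
| 1 | $s\in B$ | 4 | – | $a_1/2$ | $a_1+a_2/2$ |
| 1 | $s\notin B$ | 4 | $a_1/2$ | $2a_1+a_2/2$ | $a_1/2$ |
| 2 | $z\in A$ | 2 | – | 0 | $a_0/2$ |
| 2 | $z\in S\setminus A$ | 2 | $a_0+a_1+a_2/2$ | $2a_0+a_1$ | $3a_0/2+a_1+a_2/2$ |
| 2 | $z\in O$ | 4 | – | 0 | $a_1/2$ |
| 2 | $A\subset B$ | 2 | $a_0$ | $2a_0+a_1/2$ | 0 |
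| 2 | one element of $A$ in $B$ | 4 | – | $a_0+a_1/2$ | $3a_0/2+a_1+a_2/2$ |
| 2 | $A\cap B=\emptyset$ | 2 | $a_1/2$ | $2a_1+a_2$ | $a_1/2$ |

Define
$$\Phi=\begin{cases}40a_1+8a_2,&|A|=1,\\41a_0+31a_1+8a_2,&|A|=2.\end{cases}$$
Summing the table, the conditional mean of $16\Phi'$ is at most a constant plus
$$\begin{cases}634a_1+127a_2,&|A|=1,\\652a_0+492a_1+127a_2,&|A|=2.\end{cases}$$
The conditional mean of $\Phi'$ is therefore at most $\frac{163}{164}\Phi+\text{const}$. By (A1), $\rho\le\Phi+2$. It follows as before that $\mathbb E\rho<\infty$.

### A.3 Ground-state energies

At $p=1/2$, the size of $A$ is a Markov chain, which gives the ground-state energy by the method of refs. 1 and 2.

For $q=4$, the transitions $1\to2$ and $2\to1$ have probabilities $3/8$ and $5/8$. The stationary law is $(5/8,3/8)$. The mean energy increases in the two states are $11/8$ and $9/8$, giving $41/32$ unsatisfied bonds per rung.

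For $q=3$, the stationary law of $|A|=1,2,3$ is $(14,1,2)/17$, giving $16/17$ per rung. For $q=2$, the value is $3/4$. The ground-state energies per spin of the tubes are thus
$$-\frac54J,\qquad-\frac{70}{51}J,\qquad-\frac{87}{64}J\qquad(q=2,3,4).$$
The three-leg value lies below both of its neighbors, which confirms the first oscillation observed in ref. 4. We claim no novelty for the values with $q\le3$.
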